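\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hb}{\overline{\mathcal{H}}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\title{\textbf{Canonical Forms on Pointed Hurwitz Spaces and the Kodaira
Dimension of the Trigonal and Tetragonal Loci}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the Kodaira dimension of the moduli spaces of $n$-pointed
trigonal curves of genus $g\geq5$ and of $n$-pointed tetragonal curves of
genus $g\geq7$, for all $n$. The former are of general type for $n\geq2g+8$,
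the latter for $n\geq2\lfloor g/2\rfloor+10$, and all the others are uniruled.
This carries over to gonality three and four the classification of pointed
hyperelliptic curves completed by Barros and Mullane \cite{bm}.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

If a family of curves of genus $g\geq2$ has maximal variation, its high fibered
powers are of general type \cite{chm}. When the base is unirational the low
powers tend to be uniruled, because the curves can be made to pass through
several general points. It is a basic problem to find where the change takes
place. For $M_{g,n}$ its systematic study goes back to Logan \cite{lo}.

Let $M^k_{g,n}\subseteq M_{g,n}$ be the locus of curves with a pencil of degree
$k$. For $k=2$ the answer is known. The space $M^2_{g,n}$ is rational for
$n\leq4g+4$ \cite{ca} and uniruled for $n=4g+5$ \cite{ab}. It has Kodaira
dimension $4g+3$ for $n=4g+6$ and is of general type for $n\geq4g+7$
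\cite{sc}, \cite{bm}. For $k=3,4$ interpolation gives unirationality in a range
(see for instance \cite{bcf}). As far as we know, the transition has been
located only in low genus, where $M^k_{g,n}$ is the whole of $M_{g,n}$.

Here we solve the problem for $k=3$, $g\geq5$ and for $k=4$, $g\geq7$, that is,
whenever the locus is proper. Set
\begin{equation}\label{eq:n0}
n_0=\begin{cases}
2g+8 & \text{if } k=3,\\
g+9 & \text{if } k=4 \text{ and } g \text{ is odd},\\
g+10 & \text{if } k=4 \text{ and } g \text{ is even}.
\end{cases}
\end{equation}
We prove that \emph{$M^k_{g,n}$ is uniruled for $n<n_0$ and of general type for
$n\geq n_0$} (Theorem \ref{main}). Three features separate this from the
hyperelliptic case: (1) no intermediate Kodaira dimension occurs; (2) we
construct canonical forms, not just pluricanonical ones, so the singularities
of the coarse moduli space play no role; (3) regularity at the boundary is
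tested on a stack of vector bundles, where only rigid bundles have to be
examined.

Section one recalls the equations of covers of degree three and four and
computes the canonical bundle of the compactified Hurwitz stack.
Section two describes the divisors on the stack of bundles.
In section three we write down explicit top forms for $n=n_0$ and show that
they are regular. Their main factor is the equation of Logan's divisor.
The classification is deduced in section four.

\section{Covers of degree three and four}

\textbf{Notations and conventions:} the ground field is $\mathbb{C}$ and
$\PP(E)=\mathrm{Proj}(\Sym E)$. We write $z_+=\max(z,0)$, and $\{z\}$ for the
fractional part of $z$. Throughout, either $k=3$ and $g\geq5$, or $k=4$ and
$g\geq7$. We put
\[
e=g+k-1=(k-1)m+\rho,\qquad 0\leq\rho\leq k-2,
\]
so that $m\geq3$. In this range the general $k$-gonal curve has a unique pencil
of degree $k$ \cite{ac}. Hence $M^k_{g,n}$ is birational to the irreducible
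space of simply branched covers $C\to\PP^1$ of degree $k$ with $n$ points on
$C$, taken modulo $PGL(2)$.

\subsection{The equations of a cover}

For $k=3$ let $\Gamma=GL(2)$. A $\Gamma$-bundle is a vector bundle $E$ of rank
$2$, and we set $W=\Sym^3E\otimes(\det E)^{-1}$. For $k=4$ let
$\Gamma\subseteq GL(3)\times GL(2)$ be the group of pairs with equal
determinants. A $\Gamma$-bundle is a pair $E,F$ of vector bundles of ranks $3,2$
with an isomorphism $\det E\cong\det F$, and we set $W=\Sym^2E\otimes F^\vee$.
In both cases $\ad$ is the adjoint bundle. All references to $F$ are to be
ignored when $k=3$.

\begin{theorem}[\cite{mi}, \cite{ce}; over any base \cite{lvw}, \S3]
\label{thm:ce}
Finite flat Gorenstein covers $\phi:C\to P$ of degree $k$ are equivalent,
compatibly with base change, to pairs formed by a $\Gamma$-bundle on $P$ and a
section $s$ of $W$ whose zero scheme in $\PP(E)$ is finite over $P$. The cover
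$C$ is this zero scheme, $\phi_*\OO_C=\OO_P\oplus E^\vee$ and
$\OO(1)|_C=\omega_{C/P}$. For $k=4$, $s$ identifies $F$ with the bundle of
conics containing the fibers of $\phi$.
\end{theorem}

\begin{rem}\label{rem:etale}
\'Etale algebras form an open orbit in the representation $W$, with stabilizer
$S_k\subseteq\Gamma$. Therefore the map $\ad\to W$ induced by $s$ is an
isomorphism wherever $\phi$ is \'etale, and $\ad\cong W$ as representations of
$S_k$. On $E$ the group $S_k$ acts by its standard representation.
\end{rem}

A connected cover of $\PP^1$ of genus $g$ has $\deg E=e$. The
\emph{balanced} $\Gamma$-bundle is
\begin{equation}\label{eq:bal}
E=\OO(m+1)^{\rho}\oplus\OO(m)^{k-1-\rho},\qquad F=\OO(f_1)\oplus\OO(f_2),
\end{equation}
with $f_1=\lceil e/2\rceil$, $f_2=\lfloor e/2\rfloor$. For this bundle $W$ is
globally generated, so a general $s$ defines a smooth connected cover
\cite{ce}. By irreducibility of the space of smooth covers, the general cover
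is balanced.

Let $U=H^0(W)$ if $k=3$ and $U=H^0(\Sym^2E(-f_2))$ if $k=4$. We regard $U$ as a
linear system on $\PP(E)$.

\begin{lemma}\label{lem:U}
Let $C$ be a smooth balanced cover.
\begin{itemize}
\item[a)] No nonzero section of a twist $E(j)$ vanishes on $C$.
\item[b)] $C$ is cut out by elements of $U$. The restriction $U|_C$ has
dimension $2g+7$, $g+7$, $g+9$ in the three cases of \eqref{eq:n0}.
\end{itemize}
\end{lemma}
\begin{proof}
Part a) holds because $E\subseteq\phi_*\omega_{C/P}$. By Riemann--Roch, $U$ has
dimension $2g+8$, $g+9$, $g+12$ respectively. The subspace vanishing on $C$ is
$\mathbb{C}s$ for $k=3$ and $H^0(F(-f_2))$ for $k=4$. It has dimension $1$, $2$,
$3$ respectively, and it cuts out $C$.
\end{proof}

\subsection{The compactified Hurwitz stack}

By a \emph{twisted curve} we mean a connected nodal curve of genus $0$ with a
balanced cyclic stack structure at its nodes. The local model for smoothing a
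node is $[\{uv=\tau\}/\mu_r]$, where $\zeta(u,v)=(\zeta u,\zeta^{-1}v)$. Twisted
curves form a smooth stack $\mathfrak{M}$, in which the singular curves form a
normal crossing divisor $\Delta$ \cite{ol}. On any stack over $\mathfrak{M}$ we
write $\Delta$ for the pullback of this divisor, $\pi$ for the projection from
the universal curve $\mathcal{P}$, and $\omega$ for its relative dualizing sheaf.

Let $\Hb$ be the stack of connected finite flat covers $C\to P$ of degree $k$ of
a twisted curve such that:
\begin{itemize}
\item[-] the cover is \'etale over the nodes, and the stabilizer of each node
acts faithfully on the fiber;
\item[-] the branch divisor consists of $2e$ distinct smooth points, which make
$P$ stable.
\end{itemize}
This is the stack of twisted admissible covers. It is a proper
Deligne--Mumford stack (\cite{acv}; in this form \cite{de}). For any family of
$\Gamma$-bundles on twisted curves we define a line bundle on the base by
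\[
\KK=(\det R\pi_*W)^{-1}\otimes\det R\pi_*\ad\otimes\det R\pi_*\omega^{-1}.
\]

\begin{lemma}\label{lem:K}
$\Hb$ is smooth over $\mathfrak{M}$ and $K_{\Hb}(\Delta)\cong\KK$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:ce}, the deformations of a cover of a fixed curve are
governed by the complex $\ad\to W$ in degrees $-1,0$. By Remark \ref{rem:etale}
this map is injective, with cokernel supported at the branch points. So there
are no obstructions, and $T_{\Hb/\mathfrak{M}}=\pi_*(W/\ad)$. The logarithmic
tangent complex of $(\mathfrak{M},\Delta)$ is $R\pi_*\omega^{-1}[1]$. Taking
determinants gives the formula.
\end{proof}

The next lemma is a form of Freitag's observation that canonical forms extend
across quotient singularities. Powers of $\mathcal{P}$ and of the universal
cover $\mathcal{C}$ are fibered over the base.

\begin{lemma}\label{lem:ext}
A section of $\KK(-\Delta)\otimes(E\otimes\omega)^{\boxtimes n}$ on
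$\mathcal{P}^n\to\Hb$ defines a regular top form on every smooth projective
model of $M^k_{g,n}$.
\end{lemma}
\begin{proof}
Near its nodes $\mathcal{C}$ has equation $uv=\tau$, where $\tau$ is a boundary
coordinate on $\Hb$. So $\mathcal{C}^n$ is toroidal, and its logarithmic canonical
bundle is $K_{\Hb}(\Delta)\otimes\omega_{\mathcal{C}/\Hb}^{\boxtimes n}$.
Through $\phi^*(E\otimes\omega)\to\omega_{\mathcal{C}/\Hb}$, our section gives a
logarithmic top form which is divisible by an equation of $\Delta$. On a
toroidal resolution it is a logarithmic form vanishing along the whole boundary,
hence a regular form. A regular top form on a smooth proper Deligne--Mumford
stack is square integrable. A square integrable rational top form is regular on
every smooth projective model.
\end{proof}

\section{Divisors on the stack of bundles}

Let $\BB$ be the stack of twisted curves $P$ with a $\Gamma$-bundle such that
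$\deg E=e$ and:
\begin{itemize}
\item[(i)] $H^0(E^\vee)=0$;
\item[(ii)] the stabilizer of each node acts on the bundle through an injection
into a conjugate of $S_k\subseteq\Gamma$;
\item[(iii)] $E$ has degree at least $1$ on either side of each node.
\end{itemize}
These conditions are open, so $\BB$ is smooth over $\mathfrak{M}$. There is a
morphism $\Hb\to\BB$: condition (i) says that the cover is connected, and (iii)
that each side of a node carries at least two branch points. The balanced bundle
\eqref{eq:bal} is a dense open point $\BB^\circ$ of $\BB$.

\subsection{Sums over the summands}

Suppose that $E$ and $F$ are sums of line bundles. Attach numbers $a_l$ to the
summands of $E$ and $b_j$ to those of $F$, with $\sum a_l=\sum b_j$. Every
summand of $W$ or $\ad$ inherits a number $w$. For $W$ these are
$2a_1-a_2,\,a_1,\,a_2,\,2a_2-a_1$ if $k=3$, and $a_l+a_{l'}-b_j$ with $l\leq l'$
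if $k=4$. Given a second system $a'_l,b'_j$, let $a,b,a',b'$ be the mean values
and put
\[
B_E=\sum(a_l-a)(a'_l-a'),\qquad B_F=\sum(b_j-b)(b'_j-b').
\]
Expanding the products, we find $\sum_{\ad}w=0$ and
\begin{equation}\label{eq:sums}
\begin{array}{lll}
k=3: & \sum_Ww=4a, & \sum_Www'-\sum_{\ad}ww'=4aa'+6B_E;\\[4pt]
k=4: & \sum_Ww=6a, & \sum_Www'-\sum_{\ad}ww'=3aa'+4B_E+2B_F.
\end{array}
\end{equation}

\subsection{The points of codimension one}

\begin{proposition}\label{prop:codim1}
A point of codimension one of $\BB$ is of one of the following types.
\begin{itemize}
\item[a)] $P$ is smooth, $\rho=0$, $F$ is balanced and
$E=\OO(m-1)\oplus\OO(m)^{k-3}\oplus\OO(m+1)$.
\item[b)] $P$ is smooth, $k=4$, $g$ is odd, $E$ is balanced and
$F=\OO(f_1-1)\oplus\OO(f_1+1)$.
\item[c)] $P=P_1\cup P_2$ has one node, $E$ and $F$ are sums of line bundles and
$H^1(\ad)=0$.
\end{itemize}
\end{proposition}
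\begin{proof}
On $\PP^1$ a bundle has codimension $h^1(\ad)$, which gives a) and b).

At a generic point of $\Delta$ the curve has one node. A vector bundle on it
splits on each of the two orbifold lines \cite{mt}. Each isotypic part of the
fiber at the node then carries two filtrations by degree, one from each side. An
equivariant automorphism of the fiber which preserves the filtration from one
side extends to the bundle on that side. Two filtrations always have a common
splitting, so the bundle is a sum of line bundles.

It follows that the smooth stack of $\Gamma$-bundles on $P$ has countably many
points. Its generic points are therefore open, which means that $H^1(\ad)=0$.
\end{proof}

\subsection{Arcs through the boundary}\label{sec:arcs}

Fix a point of type c), and let $r$ be the order of the stabilizer of the node.
We number the components so that $\deg E|_{P_2}\leq e/2$. Let $x$ be a coordinate
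on $\PP^1$ and $R=\mathbb{C}[[\tau]]$. Blow up the ideal $(x,\tau^r)$ in
$\PP^1_R$ and give the node its stack structure. The special fiber is $P$, with
$P_2$ the exceptional curve. We normalize orders of vanishing so that $\tau^r$
has order $1$. Then $x$ has order $0$ on $P_1$ and order $1$ on $P_2$.

For $d\in\mathbb{Z}$ and $\alpha\in\frac1r\mathbb{Z}$ let
$L(d,\alpha)=\OO(d)(-r\alpha P_2)$. It has degree $\alpha$ on $P_2$ and
$d-\alpha$ on $P_1$. Every line bundle on $P$ is the restriction of one of
these, and $\omega=L(-2,-1)$. So we can extend our bundles as
\[
E=\bigoplus L(m_l,\alpha_l),\qquad F=\bigoplus L(f_j,\gamma_j).
\]
The generic fiber is balanced, since $H^1(\ad)=0$. We define
\[
\varepsilon(\alpha)=\tfrac12\{\alpha\}(1-\{\alpha\}),\qquad
\Phi(\alpha)=\tfrac12\alpha(\alpha+1)+\varepsilon(\alpha).
\]

\begin{lemma}\label{lem:Phi}
A generator of the line $\det R\Gamma(\PP^1,\OO(d))$, seen as a rational section
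of $\det R\pi_*L(d,\alpha)$, has order $-\Phi(\alpha)$.
\end{lemma}
\begin{proof}
This is clear for $\alpha=0$. In the exact sequence
\[
0\to L(d,\alpha+\tfrac1r)\to L(d,\alpha)\to L(d,\alpha)|_{P_2}\to0
\]
the last term has Euler characteristic $\lfloor\alpha\rfloor+1$. Hence the order
drops by $(\lfloor\alpha\rfloor+1)/r$ when $\alpha$ grows by $1/r$. The function
$\Phi$ is piecewise linear with slope $\lfloor\alpha\rfloor+1$, and the lemma
follows.
\end{proof}

Let $A$ be the mean of the $\alpha_l$, and set
\[
\delta=\max\alpha_l-A,\qquad c=\max\alpha_l-1=A+\delta-1,\qquad
V=\sum(\alpha_l-A)^2.
\]

\begin{lemma}\label{lem:bounds}
The following hold.
\begin{itemize}
\item[a)] $\alpha_l\geq0$, $|\alpha_l-\alpha_{l'}|\leq1$ and
$|\gamma_1-\gamma_2|\leq1$.
\item[b)] $1\leq(k-1)A\leq e/2$, $\;\delta\leq\frac{k-2}{k-1}$ and
$V\geq\frac{k-1}{k-2}\delta^2$.
\item[c)] $\sum\varepsilon(\alpha_l)$ is at most $2/9$ for $k=3$ and at most
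$5/16$ for $k=4$.
\item[d)] $c\leq m-2$, except for $(k,g)=(4,8)$, where $c\leq5/4$.
\end{itemize}
\end{lemma}
\begin{proof}
If $\alpha_l<0$, then $E^\vee$ has a section on $P_2$ vanishing at the node,
which contradicts (i). The rest of a) follows from $H^1(\ad|_{P_2})=0$. Part b)
follows from (iii), part a) and the Cauchy--Schwarz inequality.

By (ii), the numbers $\exp(2\pi i\alpha_l)$ are the eigenvalues of an element of
$S_k$ in the standard representation. The sum in c) is largest for a $k$-cycle,
which gives the stated values.

For d), let first $k=3$. Then $\max\alpha_l\leq(2m+\rho+2)/4$, and this is at most
$m-1$ unless $g=5$. In that case $\max\alpha_l\leq9/4$ has denominator at most
$3$, so it is at most $2=m-1$.

If $k=4$, then $\max\alpha_l\leq(3m+\rho+4)/6$, which is at most $m-1$ for
$m\geq4$. Let $m=3$, so that $\sum\alpha_l\leq e/2\leq11/2$, and suppose that
$2<\max\alpha_l\leq5/2$. If the permutation is not a $4$-cycle, one $\alpha_l$ is
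an integer, and a) gives $\sum\alpha_l\geq\frac73+2+\frac43>\frac{11}2$. For a
$4$-cycle the fractional parts are $\frac14,\frac12,\frac34$. The only
possibility allowed by a) is then $(\frac94,\frac32,\frac74)$, and it forces
$e=11$, that is $g=8$.
\end{proof}

\section{Canonical forms}

In this section $n=n_0$. We construct a section over $\BB^\circ$ and prove that it
extends to $\BB$ with zeros along $\Delta$.

\subsection{The construction}\label{sec:forms}

Let $E,F$ be as in \eqref{eq:bal}. We denote by $y_l$ the standard generator of
the $l$-th summand of $E$ over the affine line, and identify $\OO(-2)$ with
$\omega$ by means of $dx$. The $i$-th marked point $p_i$ lies over $x_i\in\PP^1$.

For $j\geq-1$ the space $H^0(E(j-m))$ has a basis $u_1,\dots,u_{N_j}$ of monomials
$x^iy_l$, where $N_j=(k-1)(j+1)+\rho$. We form the determinant in $N_j$ points
\[
\theta_j=\det\bigl(u_i(p_{i'})\bigr)\in H^0(E(j-m))^{\otimes N_j}.
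\]
In particular $D=\theta_{m-2}$ is the determinant of the $g$ holomorphic
differentials of $C$ at $g$ points. Its zero locus is Logan's divisor \cite{lo}.

When $k=4$ and $g$ is even we need one more ingredient. The subbundle
$\OO(f_1)\subseteq F$ is canonical. Let $q=\sum q_{ll'}(x)y_ly_{l'}$ be the
restriction of $s$ to it, with $q_{ll'}=q_{l'l}$. For $l>\rho$ put
\[
\ell_l=\sum_{l'}q_{ll'}\,y_{l'}.
\]
These are the components of the polar form of $q$ in the canonical quotient
$\OO(m)^{3-\rho}$ of $E$. Since they are linear in the value $s(x)$, we regard
them as sections of $W^\vee\otimes E(m-f_1)$. If $\rho=0$ we also set
$\kappa(p,p')=\sum_l\ell_l(p)y_l(p')$.

We define $\Theta$ by the following table. Different factors, including repeated
ones, are evaluated at disjoint sets of points.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|l|l|}
\hline
k=3 & D^2\cdot\theta_0^{\,4-2\rho}\,\theta_{-1}^{\,2\rho}\\
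\hline
k=4,\ g\text{ odd} & D\cdot\theta_0^{\,3-\rho}\,\theta_{-1}^{\,\rho}\\
\hline
k=4,\ g\text{ even},\ \rho=0 & D\cdot\theta_1\,\kappa(p_1,p_3)\,\kappa(p_2,p_4)\\
k=4,\ g\text{ even},\ \rho=1 &
D\cdot\theta_0^{\,2}\,\bigl(\ell_2(p_1)\ell_3(p_2)-\ell_3(p_1)\ell_2(p_2)\bigr)\\
k=4,\ g\text{ even},\ \rho=2 & D\cdot\theta_1\,\ell_3(p_1)\,\ell_3(p_2)\\
\hline
\end{array}
\]
Every row involves exactly $n_0$ points. In the last three rows we call $p_1,p_2$
\emph{special}. The remaining points which do not belong to a factor written $D$
are \emph{ordinary}. There are nine ordinary points in the second row and eight in
the others.

To obtain the twist $\OO(-2)$ at each point, we must multiply $\Theta$ by a
polynomial. We call its degree in $x_i$ the \emph{deficit} of $p_i$. The deficit
is $m-2-j$ for a point of $\theta_j$, and $m-2$ for the points $p_3,p_4$ of the
third row. For a special point it is
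\[
d'=f_1-m-2=(m+\rho-3)/2\geq1.
\]

Divide the ordinary and special points into pairs of equal deficit. The special
points are paired together, and so are the points of the factor $\theta_1$ among
themselves. In the second row we form three pairs and a triple. The triple has
deficits $(m-2,m-2,m-2)$ if $m$ is even and $(m-2,m-2,m-1)$ if $m$ is odd; this is
possible because $m\equiv\rho\pmod 2$ in that row.

Let $\Xi$ be the product of the following factors. A pair $\{i,i'\}$ of deficit
$d$ gives $(x_i-x_{i'})^d$. The triple, with deficits $d_i,d_{i'},d_{i''}$, gives
the three factors $(x_i-x_{i'})^{(d_i+d_{i'}-d_{i''})/2}$. Finally choose a
generator $\nu$ of the line $\KK$ at the balanced bundle, and set
\[
\sigma=\nu\cdot\Theta\cdot\Xi.
\]
This is a section over $(\PP^1)^n$ of the vector bundle
$\mathcal{V}=\KK\otimes(E\otimes\omega)^{\boxtimes n}$, where it is understood
that $\mathcal{V}$ has an additional factor $W^\vee$ at each special point.

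\begin{lemma}\label{lem:inv}
$\sigma$ is invariant under the automorphism group of the point $\BB^\circ$. Hence
it is a section of $\mathcal{V}$ on $\mathcal{P}^n\to\BB^\circ$.
\end{lemma}
\begin{proof}
This group is generated by $SL(2)$ and by the connected group of automorphisms of
the $\Gamma$-bundle. By construction each factor of $\sigma$ is an eigenvector.
So it is enough to check that $\sigma$ has weight zero when $\mathbb{C}^*$ acts on
the summands of $E,F$ with weights $a_l,b_j$.

A summand of weight $w$ and degree $w'$ contributes $w(w'+1)$ to the weight of the
determinant of cohomology. We apply \eqref{eq:sums}, with the degrees as the
second system of numbers, and obtain
\begin{equation}\label{eq:wt}
\wt(\theta_j)=N_ja+B_E,\qquad
\wt(\nu)=\begin{cases}
-(2g+8)a-6B_E & (k=3),\\
-(g+9)a-4B_E-2B_F & (k=4).
\end{cases}
\end{equation}
The first row of the table has six determinants. The second has four, and there
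$B_F=0$. This settles these two rows.

In the other rows $B_F=b_1-\frac32a$ and $\wt(\ell_l)=b_1-a_l$.
\begin{itemize}
\item[-] If $\rho=0$, then $B_E=0$ and the two factors $\kappa$ have total weight
$3a+2B_F$. The determinants involve $g+6$ points.
\item[-] If $\rho=1$, then $B_E=a_1-a$ and the last factor has weight
$a+B_E+2B_F$. There are three determinants, in $g+8$ points.
\item[-] If $\rho=2$, then $B_E=a-a_3$ and $\ell_3(p_1)\ell_3(p_2)$ has weight
$a+2B_E+2B_F$. There are two determinants, in $g+8$ points.
\end{itemize}
In each case $\wt(\Theta)=-\wt(\nu)$.
\end{proof}

\subsection{Regularity}

\begin{theorem}\label{thm:reg}
$\sigma$ extends to a section of $\mathcal{V}(-\Delta)$ on $\mathcal{P}^n\to\BB$.
\end{theorem}
\begin{proof}
The stack $\mathcal{P}^n$ is toroidal, hence normal, and it is flat over $\BB$
with reduced fibers. So we only have to look at the generic points of the fibers
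over the points listed in Proposition \ref{prop:codim1}. The order of $\sigma$ has
to be non-negative in cases a), b) and positive in case c). We may test this on
any arc in $\BB$ joining $\BB^\circ$ to the given point, because passing to such
an arc multiplies the order by a positive number.

\medskip\noindent
\textbf{STEP 1: types a) and b).} In case a) the balanced bundle
$E=\OO(m)^{k-1}$ has a filtration by subbundles with successive quotients
$\OO(m-1)$, $\OO(m)^{k-3}$, $\OO(m+1)$. Degenerate $E$ to its graded bundle over
$\mathbb{C}[[\tau]]$ by the Rees construction, so that the three pieces acquire
$\tau$-orders $1,0,-1$. This does not change $\det E$.

For any associated bundle, a constant generator of the determinant of cohomology
has order $\sum w\chi_w$, where $\chi_w$ is the Euler characteristic of the graded
piece of order $w$. These sums are given by \eqref{eq:wt} with $a=0$, $B_E=-2$,
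$B_F=0$. Thus $\nu$ has order $12$ for $k=3$ and $8$ for $k=4$.

Since $\rho=0$, only determinants $\theta_j$ with $j\geq0$ occur. For them
$H^1(E(j-m))$ vanishes on the special fiber, so each has order at least $-2$. The
constant sections of $E(-m)$ and of its dual have order at least $-1$. Therefore
each factor $\kappa$ has order at least $-2$ as well. There are six factors in
$\Theta$ for $k=3$ and four for $k=4$, so $\sigma$ has no pole.

In case b) we degenerate $F$ in the same way. Now $B_F=-2$, so $\nu$ has order
$4$, while the other factors are constant.

\medskip\noindent
\textbf{STEP 2: type c), the factors $\nu$ and $D$.} We use the arc and the
notations of \S\ref{sec:arcs}. By Lemma \ref{lem:Phi}, $\nu$ has order
\[
\sum_W\Phi(w)-\sum_{\ad}\Phi(w)-1,
\]
where the numbers $w$ are those induced by $\alpha_l,\gamma_j$. The terms
$\varepsilon(w)$ cancel, by (ii) and Remark \ref{rem:etale}. So by
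\eqref{eq:sums} this order is $2A^2+2A+3V-1$ for $k=3$, and at least
$\frac32A^2+3A+2V-1$ for $k=4$.

By (i) and duality, $H^1(E\otimes\omega)=0$. Comparing $D$ with the determinant
of an $R$-basis of $\pi_*(E\otimes\omega)$, we see that $D$ has order at least
\[
-\sum\Phi(\alpha_l-1)=-\tfrac{k-1}2(A^2-A)-\tfrac12V-\sum\varepsilon(\alpha_l).
\]
Let $\Omega$ be the order of $\nu D^2$ if $k=3$ and of $\nu D$ if $k=4$. Lemma
\ref{lem:bounds} gives
\begin{equation}\label{eq:Omega}
\Omega\geq4A+4\delta^2-\tfrac{13}9\quad(k=3),\qquad
\Omega\geq\tfrac92A+\tfrac94\delta^2-\tfrac{21}{16}\quad(k=4).
\end{equation}

\medskip\noindent
\textbf{STEP 3: type c), the other factors.} A component of $P^n$ is obtained by
placing each point on $P_1$ or on $P_2$. We expand the remaining factors of
$\Theta$ in monomials and bound the order of each term.
\begin{itemize}
\item[-] A point on $P_1$ contributes at least $0$.
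\item[-] On $P_2$ the section $y_l\,dx$ has order $1-\alpha_l$. So an ordinary
point on $P_2$ contributes at least $-c$.
\item[-] On $P_2$ the section $\ell_l\,dx$ has order $1+\alpha_l-\gamma_1$. So a
special point on $P_2$ contributes at least $-c'$, where
$c'=\gamma_1-\min\alpha_l-1$.
\item[-] The function $x_i-x_{i'}$ has order $1$ when both points are on $P_2$.
\end{itemize}
If $c\leq0$, the ordinary points contribute at least $0$. Assume that $c>0$.

A pair of ordinary points outside $\theta_1$ has deficit $d\geq m-2$. There is no
such pair for $(k,g)=(4,8)$, so $d\geq c$ by Lemma \ref{lem:bounds} d). Together
with its factor in $\Xi$, the pair contributes at least $\min(-c,d-2c)=-c$.

The factor $\theta_1$ contains $v$ pairs, with $v=3$ or $4$. Suppose that $u$ of
its points lie on $P_2$. Only three of the basis monomials are not divisible by
$x$, and at least $(u-v)_+$ pairs lie entirely on $P_2$. So these points
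contribute at least
\[
-uc+(u-3)_++(m-3)(u-v)_+\;\geq\;-vc.
\]
The inequality is clear if $c\leq m-2$. For $g=8$ we have $v=4$, and it follows
from $u\leq8$ and $c\leq5/4$.

For the triple, let $h\geq(m-3)/2$ be the smallest of the three exponents. The
sum of the other two is a deficit, so it is at least $c$. Hence the triple
contributes at least $-c-(c-h)_+$.

Whatever the sign of $c$, we conclude that $\sigma$ has order at least
$\Omega-4c_+-z$, where
\[
z=\begin{cases}
0 & (k=3),\\
(c-h)_+ & (k=4,\ g\text{ odd}),\\
\max(0,\,c',\,2c'-d') & (k=4,\ g\text{ even}).
\end{cases}
\]

\medskip\noindent
\textbf{STEP 4: type c), conclusion.} Let $k=3$. If $c\leq0$, the order is at
least $4A-\frac{13}9\geq\frac59$. If $c>0$, it is at least
\[
4A+4\delta^2-\tfrac{13}9-4(A+\delta-1)=(2\delta-1)^2+\tfrac{14}9>0.
\]

Let $k=4$, so that $\frac13\leq A\leq(3m+\rho)/6$. We claim that
\begin{equation}\label{eq:z}
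z\leq3A-1\qquad\text{and}\qquad z\leq\tfrac12A+\tfrac7{12}.
\end{equation}
If $g$ is odd, the bound $c\leq A-\frac13$ gives $z\leq A-\frac13$. Together with
$h\geq(m-3)/2$ it also gives $z\leq\frac32$. The first bound implies the first
claim, and the mean of the two is the second claim.

If $g$ is even, Lemma \ref{lem:bounds} a) gives $\gamma_1\leq\frac32A+\frac12$ and
$\min\alpha_l\geq\max(0,A-\frac23)$. Hence $c'\leq\frac12(3A-1)$, which proves the
first claim, and $c'\leq\frac12A+\frac16$. Moreover
\[
2c'-d'\leq\tfrac12A+\tfrac1{12}(3m+\rho)+\tfrac13-d'
=\tfrac12A+\tfrac1{12}(22-3m-5\rho).
\]
Since $3m+5\rho\geq15$ for all even $g\geq8$, this proves \eqref{eq:z}.

Now we combine \eqref{eq:Omega} and \eqref{eq:z}. If $c\leq0$, the order of
$\sigma$ is at least $\frac32A-\frac5{16}\geq\frac3{16}$. If $c>0$, it is at least
\[
\tfrac94\delta^2-4\delta+\tfrac{101}{48}\;\geq\;\tfrac{101}{48}-\tfrac{16}9\;>\;0.
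\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:forms}
For every labelling of the points and every choice of the pairs, $\sigma$ defines
a nonzero regular top form on any smooth projective model of $M^k_{g,n_0}$.
\end{proposition}
\begin{proof}
Pull $\sigma$ back to $\Hb$, contract each factor $W^\vee$ with the universal
section $s$, and apply Lemma \ref{lem:ext}. For general $s$ the sections
$\ell_l\in H^0(E(m-f_1))$ are linearly independent, because $W$ is globally
generated. Hence all the factors of $\Theta$ are nonzero tensors. By Lemma
\ref{lem:U} a) they do not vanish at general points of $C$.
\end{proof}

\section{Birational applications}

We can now state the classification. Its first half is proved in
\S\ref{sec:uni} and its second half in \S\ref{sec:proof}.

\begin{theorem}\label{main}
Let $k=3$ and $g\geq5$, or $k=4$ and $g\geq7$, and let $n_0$ be given by
\eqref{eq:n0}. Then $M^k_{g,n}$ is uniruled for $n<n_0$ and of general type for
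$n\geq n_0$. For $n=n_0$ the canonical map of a smooth projective model is
generically finite onto its image.
\end{theorem}

\begin{rem}
For $(k,g)=(3,4)$ and $(4,6)$ formula \eqref{eq:n0} gives $16$. This agrees with
the results of \cite{lo} on $M_{4,n}$ and $M_{6,n}$.
\end{rem}

\subsection{The uniruled range}\label{sec:uni}

The first two cases in the following proof are instances of the standard
interpolation argument. The third needs a different construction.

\begin{proposition}\label{prop:uni}
$M^k_{g,n}$ is uniruled for $n<n_0$.
\end{proposition}
\begin{proof}
Let $Z$ be the irreducible variety of tuples $(s,p_1,\dots,p_n)$, where
$s\in H^0(W)$ defines a smooth balanced cover $C$ and $p_i\in C$. It dominates
$M^k_{g,n}$. For $n=0$ it is rational, so we assume that $n\geq1$. If
$n\leq\dim U|_C$, then $n$ general points of $C$ impose independent conditions on
$U$.

\medskip\noindent
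\emph{The case $k=3$, and the case $k=4$, $g$ odd, $n\leq g+7$.} Here $H^0(W)$ is
$U$ or $U\oplus U$. By Lemma \ref{lem:U}, $Z$ is birational to a vector bundle
over an open subset of $\PP(E)^n$. So $M^k_{g,n}$ is unirational.

\medskip\noindent
\emph{The case $k=4$, $g$ even.} Write $s=(q,q')$ with $q'\in U$, and fix a general
$q$. The surface $S=\{q=0\}$ is a conic bundle over $\PP^1$, hence rational. Since
$n\leq g+9=\dim U|_C$, the fiber of $Z$ over $q$ is birational to a vector bundle
over an open subset of $S^n$. These rational varieties cover $Z$. They are not
contracted in $M^4_{g,n}$, since $p_1$ can move along $C$.

\medskip\noindent
\emph{The case $k=4$, $g$ odd, $n=g+8$.} Now $\dim U=n+1$ and $\dim U|_C=n-1$. Take
a general point of $Z$, and represent $p_i$ by a vector $v_i\in E^\vee_{x_i}$. The
$n$ evaluation functionals on $U$ satisfy one linear relation. All its
coefficients are nonzero, because any $n-1$ of the functionals are independent.
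After rescaling the $v_i$ the relation reads
\begin{equation}\label{eq:quadrics}
\sum_{i=1}^nQ(x_i)(v_i,v_i)=0\qquad\text{for all }Q\in U.
\end{equation}
Keep the $x_i$ fixed and let the $v_i$ vary. Then \eqref{eq:quadrics} defines an
intersection $Y$ of $n+1$ quadrics in $\PP^{3n-1}$.

At a point of $Y$ with all $v_i\neq0$, the points $[v_i]$ impose at most $n-1$
conditions on $U$. So in a neighbourhood $Y^\circ$ of our given point $v$ they
impose exactly $n-1$, and the pencil through them cuts out a smooth tetragonal
curve. We obtain a morphism $Y^\circ\to M^4_{g,n}$. Its fiber through $v$ is
contained in a finite union of orbits of $\mathrm{Aut}(E)/\mathbb{C}^*$, which has
dimension $8$.

The lines in $Y$ through $v$ are defined by $2(n+1)$ equations in $\PP^{3n-2}$.
Hence they sweep out a variety of dimension at least $n-3\geq12$. One of them is
not contracted, and it gives a rational curve through our general point of
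$M^4_{g,n}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

Let $n=n_0$. Let $\mathbb{K}$ be the algebraic closure, inside the function field
of $M^k_{g,n}$, of the subfield generated by ratios of canonical forms. It is
stable under permutations of the points. We show that it is the whole function
field.

For distinct indices $i,i',j,j'$, Proposition \ref{prop:forms} shows that
$\mathbb{K}$ contains the double ratio
\[
[ii',jj']=\frac{\sigma\cdot\sigma^{(ii')(jj')}}{\sigma^{(ii')}\cdot\sigma^{(jj')}},
\]
where the exponents denote transpositions of the labels. A factor of $\sigma$
cancels from this ratio unless it involves a point from each of the sets
$\{i,i'\}$ and $\{j,j'\}$.

\medskip\noindent
\textbf{STEP 1.} \emph{$\mathbb{K}$ contains the cross-ratios of the $x_i$.} If
$(k,g)\neq(4,8)$, there are two pairs of ordinary points with the same positive
deficit $d$. We take them in $\theta_1$ when this factor is present. Pairing these
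four points in another way multiplies $\sigma$ by the $d$-th power of their
cross-ratio.

If $(k,g)=(4,8)$, then $\sigma=\nu D\theta_1\ell_3(p_1)\ell_3(p_2)(x_1-x_2)$. For
$p_i$ in $D$ and $p_j$ in $\theta_1$, the double ratio $[1i,2j]$ is a cross-ratio
of $x_1,x_2,x_i,x_j$. In both cases we get all the other cross-ratios by symmetry.

\medskip\noindent
\textbf{STEP 2.} Every row of the table has a factor $\theta=\theta_t$ in ordinary
points with $t=0$ or $1$. Put $E'=E(t-m)$ and $N=N_t$, so that $2\leq N\leq8$. The
bundle $E'$ is globally generated and defines a map $\PP(E)\to\PP^{N-1}$. We claim
that \emph{$\mathbb{K}$ contains the projective invariants of the images of the
$p_i$ in $\PP^{N-1}$.}

Choose $p_i,p_j$ in $\theta$, and let $T$ be the set of its other $N-2$ points.
Choose $p_{j'}$ in a factor $D$, and $p_{i'}$ in a third factor of $\Theta$. Then
$[ii',jj']$ is the product of
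\[
\frac{\theta(p_i,p_j,T)\;\theta(p_{i'},p_{j'},T)}
{\theta(p_{i'},p_j,T)\;\theta(p_i,p_{j'},T)}
\]
and of a $PGL(2)$-invariant function of $x_1,\dots,x_n$, which comes from $\Xi$.
By Step 1 the displayed function lies in $\mathbb{K}$. It is the cross-ratio of
the four points after projection from $T$. As the labels vary, these functions
give the coordinates of all the points in the projective frame formed by $N+1$ of
them. This proves the claim.

\medskip\noindent
\textbf{STEP 3.} By the first two steps, the functions in $\mathbb{K}$ determine
the $n$ points in $\PP^1\times\PP^{N-1}$, up to $PGL(2)\times PGL(N)$. We show that
this configuration determines a general pointed cover.

The kernel of $H^0(E')\otimes\OO\to E'$ is a sum of copies of $\OO(-1)$. Hence
$\PP(E)\subseteq\PP^1\times\PP^{N-1}$ is cut out by forms of bidegree $(1,1)$. Such
a form restricts to a section of $E'(1)$, and $h^0(E'(1))=N+k-1\leq n$. By Lemma
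\ref{lem:U} a), a form of bidegree $(1,1)$ vanishing at $n$ general points of $C$
vanishes on $\PP(E)$. So the points determine $\PP(E)$.

Next, $n\geq\dim U|_C$. Hence the elements of $U$ which vanish at the points are
those which vanish on $C$, and they cut out $C$ by Lemma \ref{lem:U} b).

Therefore $\mathbb{K}$ is the whole function field. The canonical map of
$M^k_{g,n_0}$ is generically finite, and $M^k_{g,n_0}$ is of general type.

\medskip\noindent
\textbf{STEP 4.} The general fiber of $M^k_{g,n+1}\to M^k_{g,n}$ is a curve of
genus $g\geq2$. A variety fibered in such curves over a variety of general type is
itself of general type \cite{vi}. By induction $M^k_{g,n}$ is of general type for
all $n\geq n_0$. Together with Proposition \ref{prop:uni}, this proves the
theorem. \qed

\small
\begin{thebibliography}{99}

\bibitem{acv} D.~Abramovich, A.~Corti, A.~Vistoli, \emph{Twisted bundles and
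admissible covers}, Comm. Algebra 31 (2003).

\bibitem{ab} D.~Agostini, I.~Barros, \emph{Pencils on surfaces with normal
crossings and the Kodaira dimension of $\overline{M}_{g,n}$}, Forum Math. Sigma 9
(2021).

\bibitem{ac} E.~Arbarello, M.~Cornalba, \emph{Footnotes to a paper of Beniamino
Segre}, Math. Ann. 256 (1981).

\bibitem{bcf} E.~Ballico, G.~Casnati, C.~Fontanari, \emph{On the birational
geometry of moduli spaces of pointed curves}, Forum Math. 21 (2009).

\bibitem{bm} I.~Barros, S.~Mullane, \emph{The Kodaira classification of the moduli
of hyperelliptic curves}, arXiv:2106.13774.

\bibitem{chm} L.~Caporaso, J.~Harris, B.~Mazur, \emph{Uniformity of rational
points}, J. Amer. Math. Soc. 10 (1997).

\bibitem{ca} G.~Casnati, \emph{On the rationality of moduli spaces of pointed
hyperelliptic curves}, Rocky Mountain J. Math. 42 (2012).

\bibitem{ce} G.~Casnati, T.~Ekedahl, \emph{Covers of algebraic varieties I. A
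general structure theorem, covers of degree 3, 4 and Enriques surfaces},
J. Algebraic Geom. 5 (1996).

\bibitem{de} A.~Deopurkar, \emph{Compactifications of Hurwitz spaces}, Int. Math.
Res. Not. (2014).

\bibitem{lvw} A.~Landesman, R.~Vakil, M.~M.~Wood, \emph{Low-degree Hurwitz stacks
in the Grothendieck ring}, Compos. Math. 160 (2024).

\bibitem{lo} A.~Logan, \emph{The Kodaira dimension of moduli spaces of curves with
marked points}, Amer. J. Math. 125 (2003).

\bibitem{mt} J.~Martens, M.~Thaddeus, \emph{Variations on a theme of
Grothendieck}, Compos. Math. 152 (2016).

\bibitem{mi} R.~Miranda, \emph{Triple covers in algebraic geometry}, Amer. J.
Math. 107 (1985).

\bibitem{ol} M.~Olsson, \emph{(Log) twisted curves}, Compos. Math. 143 (2007).

\bibitem{sc} I.~Schwarz, \emph{On the Kodaira dimension of the moduli space of
hyperelliptic curves with marked points}, arXiv:2002.03417.

\bibitem{vi} E.~Viehweg, \emph{Canonical divisors and the additivity of the
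Kodaira dimension for morphisms of relative dimension one}, Compos. Math. 35
(1977).

\end{thebibliography}

\end{document}
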